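\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diag}{diag}

\title[Generic non--existence of hedgehogs]{The Siegel center problem in dimension two.\\ Generic non--existence of hedgehogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the linearization of an irrationally indifferent germ of $(\C,0)$ diverges, P\'erez-Marco's hedgehogs replace the Siegel disk. They are invariant continua of recurrent points, and they join the fixed point to the boundary of any small Jordan neighborhood. We prove that in dimension two this fails for the generic germ with unitary linear part, and for the quadratic H\'enon map with generic eigenvalues of modulus one. These maps are non--resonant, their fixed point has a basis of isolating neighborhoods, and it lies in no non--trivial invariant continuum of recurrent points. The Siegel domains of nearby maps shrink to a point. Holomorphic vector fields behave in the opposite way.
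\end{abstract}

\maketitle

\section{Introduction}

Let $F(z)=Az+\dots$ be a germ of biholomorphism of $(\C^n,0)$, with $A$ diagonal and unitary. The Siegel center problem asks whether $F$ is analytically conjugate to $A$. If $A$ is non--resonant a formal conjugacy exists, and it converges under Bruno's condition~\cite{Siegel,Bruno}. For $n=1$ this condition cannot be weakened~\cite{Yoccoz}. When the conjugacy diverges, one wants to know what is left of the rotation.

One answer is formal. Carletti and Marmi~\cite{CM} for $n=1$, and Carletti~\cite{Carletti} for all $n$, bound the divergence by placing the conjugacy in ultradifferentiable classes.

For $n=1$ there is also a geometric answer, due to P\'erez-Marco~\cite{PM97}. Every small closed Jordan neighborhood of $0$ contains an invariant continuum joining $0$ to its boundary, the \emph{hedgehog}. In the non--linearizable case all its points are recurrent~\cite{PM95}, and it is uniquely ergodic~\cite{PM26}. Firsova, Lyubich, Radu and Tanase~\cite{FLRT,LRT} extended existence and recurrence to germs in several variables with exactly one eigenvalue of modulus one. Their arguments take place on a real two--dimensional center manifold, so they do not reach the Siegel center problem for $n\ge2$. There, invariant disks exist under a partial Bruno condition~\cite{Poschel}.

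We show that for $n=2$ the geometric answer fails generically, in the sense of Baire (Theorem~\ref{main} and Corollary~\ref{cor}). For a generic germ with unitary linear part:
\begin{itemize}
\item there are arbitrarily small topological balls around $0$ in which no invariant continuum joins $0$ to the boundary;
\item $\{0\}$ is the only invariant continuum through $0$ made of recurrent points;
\item the Siegel domain of a nearby map has diameter close to $0$.
\end{itemize}
The same holds in the explicit family of quadratic H\'enon maps, for a dense $G_\delta$ set of eigenvalues in the unit torus. In~\cite{Carletti} germs and vector fields lead to the same functional equation. Here they differ: for vector fields the invariant continua always exist (Proposition~\ref{vf}).

Our neighborhoods are thin, and we do not prove the first assertion for round balls. Nor do we exclude invariant continua that contain non--recurrent points.

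The proof works near a resonance $\lambda_1=\lambda_2^k$ between roots of unity. After rescaling, an iterate of $F$ becomes a billiard in a disk. The first coordinate drifts along a chord, with a velocity given by the second. At the boundary the orbit passes close to the separatrices of a parabolic map, and their splitting changes the velocity by a periodic function of the time of impact. To send the orbit back into the disk, this function must have a suitable phase. This fixes the impact times, so a chord cannot be deformed continuously, and in particular it cannot be connected to the fixed point.

Several tools are borrowed. The coordinates are those of parabolic implosion (see~\cite{BSU}), and the separatrices are parabolic curves in the sense of Hakim~\cite{Hakim}. The description of a splitting by a periodic function goes back to Lazutkin (see~\cite{GS}). We also use arguments of Birkhoff~\cite{Birkhoff}, Melnikov and Ushiki~\cite{Ushiki}, and Conley's isolating neighborhoods~\cite{Conley}.

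Section~\ref{sec:local} states the result near one resonance and section~\ref{sec:proofs} proves it. Section~\ref{sec:siegel} applies it to generic germs and to H\'enon maps, and section~\ref{sec:vf} treats vector fields. The last two sections can be read without section~\ref{sec:proofs}.

\section{Confining neighborhoods near a resonance}\label{sec:local}

\subsection{Statement of the Problem}

Let $F$ fix $0$ and be defined on a compact neighborhood $N$ of $0$. We write $\Inv(F,N)$ for the union of the bi--infinite orbits contained in $N$, and $K(F,N)$ for its connected component containing $0$. We say that $N$ is \emph{confining} if it is homeomorphic to a closed ball and $K(F,N)\cap\partial N=\emptyset$. It is \emph{isolating} if $\Inv(F,N)\cap\partial N=\emptyset$. The open ball of radius $r$ about $0$ is $B_r$.

Fix integers $q\ge2$, $k\ge4$ and complex numbers $c\ne0$, $\beta$, with $1/2\le\re\beta\le2$. We look for confining neighborhoods for a family of germs, holomorphic in $(\kappa,x,y)$, of the form
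\begin{equation}\label{family}
g_\kappa(x,y)=\exp V_\kappa(x,y)+
\begin{pmatrix} cy^k+y^kO(|x|+|y|+|\kappa|)+O(x^{32q})\\ O(y^{k+1})+O(x^{32q})\end{pmatrix}.
\end{equation}
Here $\exp V_\kappa$ is the time--one map of $V_\kappa=v_\kappa(x)\partial_x+u_\kappa(x)y\partial_y$, where
\begin{align*}
v_\kappa(x)&=i\kappa x+x^{q+1}/q+O(\kappa x^2)+O(x^{q+2}),\\
u_\kappa(x)&=i\kappa/k-\beta x^q+O(\kappa x)+O(x^{q+1}).
\end{align*}
Rescaling $y$, we take $c=(iq)^{1/q}$. From now on $\kappa\ge0$ is small, and powers are principal branches.

\subsection{The separatrices}

Put
\[
t=-x^{-q},\qquad I=y\,(-iqt)^{-\beta}.
\]
Let $W_0$ be large, and choose one of the $q$ branches of $x$ over the sector $|\arg(-it)|\le3\pi/4$, $W_0\le|t|\le\kappa^{-1/2}$. There $V_\kappa t=1+O(|t|^{-1/q})$ and $V_\kappa I/I=O(|t|^{-1-1/q})$, and both depend only on $t$. Define
\[
\tau=iW_0+\int_{iW_0}^t\frac{dt}{V_\kappa t},\qquad
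H=I\exp\Big(-\int_{i\kappa^{-1/2}}^t\frac{V_\kappa I}{I}\,\frac{dt}{V_\kappa t}\Big).
\]
Then $V_\kappa\tau=1$, $V_\kappa H=0$ and
\begin{equation}\label{tauH}
\tau=t+O(|t|^{1-1/q}),\qquad H=I\,\big(1+O(|t|^{-1/q})\big).
\end{equation}
The functions $\tau,H$ are coordinates, and they converge locally uniformly as $\kappa\to0$. For $\eta_0$ large consider the chart
\[
\mathcal U=\{\eta_0\le|\tau|\le\kappa^{-1/3},\ |\arg(-i\tau)|\le2\pi/3,\ |H|\le|\tau|^{-10}\}.
\]
On a slightly larger set of the same shape $y=O(|\tau|^{-8})$, so the last term of~\eqref{family} is $O(|\tau|^{-32})$. Hence, by Cauchy's estimates, on $\mathcal U$
\begin{equation}\label{step}
g_\kappa^{\pm1}(\tau,H)=(\tau\pm1,H)+O(|\tau|^{-30}),\qquad Dg_\kappa^{\pm1}=\mathrm{Id}+O(|\tau|^{-20}).
\end{equation}

Let $S^\pm=\{|\tau|\ge2\eta_0,\ |\arg(-i\tau)|\le7\pi/12,\ \pm\re\tau\ge-10\}$. Suppose that $\tau\in S^\pm$, $n\ge0$, $|\tau\pm n|\le\kappa^{-1/3}/2$ and $|H|\le|\tau\pm n|^{-12}$. Summing~\eqref{step} along the orbit, which stays in $\mathcal U$ by induction, gives
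\begin{equation}\label{sum}
g_\kappa^{\mp n}(\tau\pm n,H)=(\tau,H)+O(|\tau|^{-29}),\qquad Dg_\kappa^{\mp n}=\mathrm{Id}+O(|\tau|^{-19}).
\end{equation}
In particular the limits
\[
\psi_\pm^0(\tau)=\lim_{n\to\infty}g_0^{\mp n}(\tau\pm n,0),\qquad\tau\in S^\pm,
\]
exist, since consecutive terms differ by $O(n^{-30})$. They satisfy $g_0\psi^0_\pm(\tau)=\psi^0_\pm(\tau+1)$. The orbits on $\psi^0_+$ tend to the origin in the future, and those on $\psi^0_-$ in the past.

We call these two curves the \emph{separatrices} of the chosen branch. Over the half--strip $|\re\tau|\le9$, $\im\tau\ge2\eta_0+1$ both are graphs of functions of $\tau$. We say that they \emph{split} if these two functions are not identical.

\subsection{The confinement theorem}

\begin{theorem}\label{local}
Assume that the separatrices of $g_0$ split for each of the $q$ branches. Then for every $r>0$ there are arbitrarily small $\kappa>0$ for which $g_\kappa$ has a confining neighborhood contained in $B_r$.
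\end{theorem}

\section{Proofs}\label{sec:proofs}

We first study the rescaled flow and the splitting separately, and then combine them.

\subsection{The limit vector field}

Put $x=\kappa^{1/q}X$, $y=\kappa^{(q+1)/(qk)}Y$, and let one iteration last a time $\kappa$. The formal limit of~\eqref{family} is
\[
\dot X=iX+X^{q+1}/q+cY^k,\qquad \dot Y=(i/k-\beta X^q)Y .
\]
Define $(\xi,h)$ by $X=c\,\xi(1-\xi^q)^{-1/q}$ and $Y=h(1-\xi^q)^\beta$. Then
\begin{equation}\label{xit}
\xi^{-q}=1-iq\kappa t,
\end{equation}
and with $\chi=k\beta+1/q$ the system becomes the vector field
\begin{equation}\label{Z}
Z:\qquad\dot\xi=i\xi+h^k(1-\xi^q)^{\chi+1},\qquad
\dot h=\frac ik h+q\beta\,\xi^{q-1}h^{k+1}(1-\xi^q)^{\chi}.
\end{equation}

Let $C_\rho$ be the convex hull of the point $1$ and the closed disk of radius $\rho$ about $0$. Put
\[
D=\{\xi:\xi^{-q}\notin\intr C_{1/2}\},\qquad D'=\{\xi:\xi^{-q}\notin\intr C_{1/3}\}.
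\]
These closed Jordan domains contain the unit disk and have a notch ending at each $q$--th root of unity $a$. We call $a$ a \emph{pole} and $\Sigma_a=\{\xi=a\}$ a \emph{pole disk}. Apart from the poles, $D$ lies in $\intr D'$. Since $\re\chi>2$, the field $Z$ is Lipschitz on $D'\times\{|h|\le1\}$. Let $P=D\times\{|h|\le\epsilon\}$.

\begin{lemma}\label{model}
For $\epsilon$ small there are holomorphic functions $G_a$ on $\{|h|\le2\epsilon\}$, with $G_a(0)=0$, such that the trajectories of $Z$ with $h\ne0$ have the following properties.
\begin{enumerate}
\item None stays in $P$ for all positive times, or for all negative times.
\item If one runs inside $P$ from $(a,h_a)\in\Sigma_a$ to $(b,h_b)\in\Sigma_b$ in a time $s>0$, then $\re G_a(h_a)<0<\re G_b(h_b)$.
\item For given $a,b,s$, at most countably many trajectories are as in (2).
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues $i,i/k$ lie in the Poincar\'e domain. By the Poincar\'e--Dulac theorem~\cite{IY} there are local coordinates $(\tilde\xi,\tilde h)$, tangent to the identity, with
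\[
Z\tilde\xi=i\tilde\xi+\tilde h^k,\qquad Z\tilde h=i\tilde h/k .
\]
The field $Z$ commutes with $(\xi,h)\mapsto(\omega^k\xi,\omega h)$ for $\omega^{kq}=1$. We may take the coordinates equivariant, because $\tilde h$ is unique and $\tilde\xi$ can be averaged.

The set $D'$ is a sublevel set of a Lipschitz, positively homogeneous function, and $iZ=(-\xi+O(h^k),-h/k+O(h^{k+1}))$. So for small $\epsilon_0$ the flow of $iZ$ maps $D'\times\{|h|\le\epsilon_0\}$ into its interior and contracts it to the origin. This flow extends $\tilde\xi,\tilde h$ to Lipschitz functions on that set. They are holomorphic in the interior, hence holomorphic in $h$ for every $\xi\in D'$. The equations along $h=0$ give $\tilde\xi=\xi+O(h)$ and $\tilde h=h+O(h^2)$.

Put $w=\tilde h^k$ and $T=\tilde\xi/w$. Along a trajectory in $P$,
\[
\dot w=iw,\qquad \dot T=1 .
\]
Since $\tilde\xi=wT$ is bounded on $P$, (1) follows.

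Next we straighten the pole disks. On $\Sigma_1$, both $\tilde\xi$ and $1/T=h^k+\dots$ are holomorphic functions of $h^k$. So there is a holomorphic germ $\theta$ with $\theta(0)=1$ and $\tilde\xi\,\theta(1/T)=1$ on $\Sigma_1$. For $|\xi|\ge1/2$ and $h$ small define
\[
\hat\xi=\tilde\xi\,\theta(1/T)=w\,\Theta(T),\qquad\Theta(T)=T\theta(1/T)=T+\mathrm{const}+O(1/T).
\]
By equivariance $\hat\xi=a$ on $\Sigma_a$. Hence $(\hat\xi^{-q}-1)/(\xi^{-q}-1)$ is bounded. It is holomorphic in $h$ and equals $1$ at $h=0$, so it is $1+O(h)$. If $\hat\xi^{-q}\in(0,1)$ and $\epsilon$ is small, it follows that $\xi^{-q}\in\intr C_{1/2}$. Thus
\begin{equation}\label{gate}
\text{on $P$, if $\hat\xi^q$ is real and positive, then $|\hat\xi|\le1$.}
\end{equation}

Let $G=\Theta'(T)/\Theta(T)=O(h^k)$, and let $G_a$ be its restriction to $\Sigma_a$. Along trajectories $(\log\hat\xi)^{\textstyle\cdot}=i+G$. Moreover $|\hat\xi|^2$ is a strictly convex function of time, because its second derivative is
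\[
2|w|^2\big(|\Theta'|^2+\re\overline\Theta\Theta''\big)=2|w|^2\big(1+O(T^{-2})\big).
\]

Take a trajectory as in (2). It lasts at least until the first positive time $s_1\approx2\pi/q$ at which $\hat\xi^q>0$, and until then $|\xi|$ is close to $1$. We have $|\hat\xi|=1$ at time $0$ and, by~\eqref{gate}, $|\hat\xi|\le1$ at time $s_1$. Strict convexity gives $\re G_a(h_a)<0$. Reversing time gives $\re G_b(h_b)>0$.

Finally, the initial value $T$ of such a trajectory satisfies $\Theta(T+s)/\Theta(T)=e^{-is}b/a$. The left side is $1+s/T+\dots$ at infinity, so it is not constant. Each value of $T$ comes from at most $k$ values of $h_a$, which proves (3).
\end{proof}

\subsection{The splitting function}

Define the scales
\[
\nu=\kappa^{\beta+(q+1)/(qk)},\qquad R=|\nu|^{-1/15},\qquad n_1=\lfloor5R\rfloor .
\]
Then $R\to\infty$ and $R\le\kappa^{-1/6}$. Each branch of $x$ corresponds to one pole. Fix a branch, and let $\Pi$ be the rectangle $|\re\tau|\le10$, $2\eta_0\le\im\tau\le4R$. We shall shrink $\Pi$ by bounded amounts without changing its name, always keeping $|\re\tau|\le2$. For $\tau\in\Pi$ and $|H|\le R^{-14}$ put
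\[
\Psi_\pm(\tau,H)=g_\kappa^{\mp n_1}(\tau\pm n_1,H),\qquad\psi_\pm(\tau)=\Psi_\pm(\tau,0).
\]
By~\eqref{step} and~\eqref{sum},
\begin{equation}\label{almost}
g_\kappa\psi_\pm(\tau)=\psi_\pm(\tau+1)+O(R^{-30}).
\end{equation}
For fixed $n$ we have $g_\kappa^{\pm n}\psi_\pm(\tau)=(\tau\pm n,0)+O(n^{-29})$, uniformly in small $\kappa$. Hence $\psi_\pm\to\psi^0_\pm$ locally uniformly as $\kappa\to0$.

The curve $\psi_+$ is a graph $H=\gamma(\tau)$, with $\gamma=O(|\tau|^{-29})$ and $\gamma'=O(|\tau|^{-19})$. Put
\[
U(\tau,H)=H-\gamma(\tau),\qquad d=U\circ\psi_- .
\]

\begin{lemma}\label{split}
There are $1$--periodic holomorphic functions $m_\kappa$ on $\{\im\tau\ge3\eta_0\}$, uniformly bounded and vanishing at $i\infty$, such that
\[
d(\tau)=e^{O(|\tau|^{-19})}m_\kappa(\tau)+O(R^{-29})\qquad(|\re\tau|\le2,\ 3\eta_0\le\im\tau\le3R).
\]
Along a sequence $\kappa\to0$ they converge to a function $m_0\not\equiv0$.
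\end{lemma}

\begin{proof}
By~\eqref{almost}, $U\circ g_\kappa=O(R^{-30})$ on the graph of $\gamma$. By~\eqref{step}, $\partial_H(U\circ g_\kappa)=1+O(|\tau|^{-20})$. Integrate in $H$ from the graph to $\psi_-(\tau)$ and use~\eqref{almost} again. This gives
\[
d(\tau+1)=J(\tau)d(\tau)+O(R^{-30}),\qquad J=1+O(|\tau|^{-20}),
\]
with $J$ holomorphic.

Lemma~\ref{diffeq} provides $\phi=O(|\tau|^{-19})$ with $\phi(\tau+1)-\phi(\tau)=\log J(\tau)$. Then $de^{-\phi}$ is periodic up to a holomorphic error $O(R^{-30})$. By the same lemma it differs by $O(R^{-29})$ from a periodic function.

This periodic function is $O((\im\tau)^{-29})$. Estimating its Fourier coefficients at the top of $\Pi$, we see that its modes $e^{2\pi ij\tau}$ with $j\le0$ contribute $O(R^{-29})$ for $\im\tau\le3R$. Let $m_\kappa$ be the sum of the other modes. A subsequence converges by Montel's theorem, and the limit is not zero because the separatrices split.
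\end{proof}

From now on $\kappa$ runs through a sequence along which this convergence holds for all branches and $\nu/|\nu|$ converges. The next lemma, proved in Appendix~\ref{appB}, is what will fix the impact times.

\begin{lemma}\label{wind}
Let $\Gamma$ be a simple path from $0$ to $\infty$ made of finitely many segments and a half--line. There are $\eta_1$ and $C$ with the following property for small $\kappa$. If $m_\kappa/\nu$ omits $\Gamma$ on a connected subset of $\{\im\tau>\eta_1\}$, then $\re\tau$ varies by at most $C$ on that subset.
\end{lemma}

\subsection{The neighborhood and its orbits}

Fix $\epsilon$ as in Lemma~\ref{model}, then $\delta$ small, then $W$ large. In particular we require $W\gg\eta_0$ and $m_0\ne0$ on $\{\im\tau\ge W/4\}$ for every branch. Let $\Omega$ be the convex hull of the two disks $|t|\le W$ and $|1-iq\kappa t|\le1/2$. Define
\[
N=\Big\{(x,y):\ t\notin\intr\Omega,\quad |y|\le\epsilon\,\kappa^{(q+1)/(qk)}\big|(1-\xi^q)^\beta\big|+|x|^{20q}\Big\}.
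\]
This is a bundle of closed disks over a closed Jordan neighborhood of $x=0$, hence a topological ball. It lies in $B_r$ for $W$ large and $\kappa$ small. By~\eqref{xit}, $\xi\in D$ on $N$. All the estimates below are uniform on $N$ as $\kappa\to0$.

On $N\cap\{|t|\le2\delta/\kappa\}$ we have
\begin{equation}\label{hI}
h=(1-iq\kappa t)^\beta I/\nu,\qquad I=O(|\nu|+|t|^{-20}),
\end{equation}
and $y^k=O(\kappa^{1+1/q}+|t|^{-80})$. There the image $(x',y')=g_\kappa(x,y)$ satisfies
\begin{equation}\label{incr}
\begin{aligned}
x'-x&=x\big(i\kappa+x^q/q+cy^k/x+o(\kappa)+O(|t|^{-1-1/q})\big),\\
y'-y&=y\big(i\kappa/k-\beta x^q+O(|t|^{-1-1/q})\big)+O(|t|^{-32}).
\end{aligned}
\end{equation}
It follows that $t'-t=1+O(\delta+W^{-1/q})$, so we may assume that
\begin{equation}\label{cross}
|t'-t-1|\le1/100 .
\end{equation}
An orbit in $N$ therefore crosses the disk $|t|\le\delta/\kappa$ almost horizontally, from left to right, staying near one pole. Note also that $|h|\le\epsilon+o(1)$ on $N\cap\{|t|\ge R/2\}$.

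Convergence of points will always be understood in the coordinates $(\xi,h)$.

\begin{lemma}\label{flow}
Let $z_0,\dots,z_n$ be orbit segments in $N\cap\{|t|\ge R/2\}$, with $z_0\to p$ and $\kappa n\to s<\infty$. Parametrize $z_j$ by the time $\kappa j$. Then the segments converge uniformly to a trajectory of $Z$ that starts at $p$ and lies in $P$. The same holds in backward time.
\end{lemma}

\begin{proof}
We claim that one iteration changes $(\xi,h)$ by
\[
\kappa Z+o(\kappa)+O(|t|^{-1-1/q}).
\]
For $|t|\ge\delta/\kappa$ the variables $X,Y$ are bounded, and this is immediate from~\eqref{family}. For $R/2\le|t|\le\delta/\kappa$ use the coordinates $(\kappa t,I/\nu)$. By~\eqref{xit} and~\eqref{hI} they differ from $(\xi,h)$ by a fixed biholomorphism near the pole disk. The claim then follows from~\eqref{incr}, because the terms in $x^q$ cancel in the increment of $I$, and $|t|^{-32}/|\nu|=O(|t|^{-17})$.

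By~\eqref{cross}, the sum of $|t|^{-1-1/q}$ over one crossing is $O(R^{-1/q})$. The crossings that reach $|t|\le\delta/(2\kappa)$ last at least $\delta/(2\kappa)$ iterations, so their number is bounded. Elsewhere $|t|^{-1-1/q}=o(\kappa)$. The total error is thus $o(1)$. We conclude by Gronwall's lemma, applied to a Lipschitz extension of $Z$.
\end{proof}

We shall use the following consequence, and its time--reversed version.

\smallskip
\noindent$(*)$ \emph{Let points of $\Inv(g_\kappa,N)$ converge to $p$, with $h(p)\neq0$. Assume that $p$ is not on a pole disk, or that the points satisfy $|t|\ge R$ and $\re t\ge0$. Then the trajectory of $p$ stays in $P$ until it meets a pole disk at a positive time.}
\smallskip

Indeed, the orbits stay in $\{|t|\ge R/2\}$ for at least $\mathrm{const}/\kappa$ iterations. By Lemmas~\ref{flow} and~\ref{model}(1) they leave this set within $O(1/\kappa)$ iterations. When they leave it, $\xi$ tends to a pole.

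An orbit $(z_n)$ in $N$ \emph{collides} with a pole at time $n_0$ if $z_{n_0}$ lies in the corresponding chart $\mathcal U$, with $|\re\tau|\le1$ and $W/2\le\im\tau\le2R$. By~\eqref{step} and~\eqref{hI} it then stays in $\mathcal U$ for $|n-n_0|\le n_1$. We put
\[
h^\pm=h(z_{n_0\pm n_1}),\qquad H^\pm=H(z_{n_0\pm n_1}),\qquad\sigma=\tau(z_{n_0-n_1})+n_1 .
\]

\begin{lemma}\label{kick}
A point of $\Inv(g_\kappa,N)$ with $|t|\le R$ is within $2R$ iterations of a collision. At every collision $\im\sigma\to\infty$ uniformly, and
\[
h^+-h^-=m_\kappa(\sigma)/\nu+o(1).
\]
\end{lemma}

\begin{proof}
The set $\Omega$ contains the disk $|t|\le W$ and the strip $|\re t|\le W$, $-1/(q\kappa)\le\im t\le0$. By~\eqref{cross} the orbit must therefore cross the imaginary axis above $\Omega$, at a height between $W-1$ and $1.1R$. Now~\eqref{tauH}, \eqref{hI} and~\eqref{step} give a collision.

At a collision $H^\pm=O(|\nu|)$ and $h^\pm=H^\pm/\nu+o(1)$. We can write $z_{n_0}=\Psi_-(\sigma,H^-)=\Psi_+(\sigma',H^+)$ for some $\sigma'$ near $\sigma$. Evaluating $U$ on both expressions and using~\eqref{sum}, we get
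\[
H^+-H^-=d(\sigma)+O(|\nu||\sigma|^{-19}).
\]
By Lemma~\ref{split}, $m_\kappa(\sigma)=O(|\nu|)$. Since $m_0$ has no zero in $\{\im\tau\ge W/4\}$, this forces $\im\sigma\to\infty$. The formula follows.
\end{proof}

\subsection{Proof of Theorem~\ref{local}}

Write $K_\kappa=K(g_\kappa,N)$. This is an invariant continuum.

\begin{lemma}\label{rigid}
We have $h\to0$ uniformly on $K_\kappa\cap\{|t|\ge R\}$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, points $z_\kappa$ of this set converge to some $p$ with $h(p)\ne0$. Moving along their orbits for a short rescaled time, we may assume that $p$ is not on a pole disk. By $(*)$, the trajectory of $p$ first meets pole disks at times $-s^-<0<s^+$, at points $(a,h_a)$ and $(b,h_b)$. By Lemma~\ref{model}(2),
\[
\re G_a(h_a)<0<\re G_b(h_b).
\]

\emph{Step 1: nearby orbits collide with $b$.} Let $E=\{|h|\le\epsilon:\re G_b(h)\le0\}$. By the maximum principle, the component of $\{\re G_b>0\}$ containing $h_b$ reaches the circle $|h|=2\epsilon$. So there is a path $\Gamma$ as in Lemma~\ref{wind} at a distance $2\epsilon'>0$ from $E-h_b$.

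We claim that if $\rho>0$ is small, then for small $\kappa$ every orbit in $N$ starting within $\rho$ of $p$ has the following properties. Its first visit to $\{|t|\le R\}$ gives a collision with $b$, at a rescaled time within $\delta/10$ of $s^+$. At this collision
\begin{equation}\label{avoid}
\operatorname{dist}\big(m_\kappa(\sigma)/\nu,\ \Gamma\big)>\epsilon' .
\end{equation}

It suffices to check this for sequences of initial points converging to $p$. By Lemma~\ref{flow} their orbits make a crossing near $b$ at the time $s^++o(1)$. Suppose that this crossing avoided $\{|t|\le R\}$. Then $(*)$, applied just after the imaginary axis, and Lemma~\ref{model}(2) would give $\re G_b(h_b)<0$, which is false. So there is a collision, and $h^-\to h_b$. By $(*)$ and Lemma~\ref{model}(2) again, every limit value of $h^+$ lies in $E$. Lemma~\ref{kick} now gives~\eqref{avoid}.

\emph{Step 2: the collision time is constant on continua.} Take $\rho<|h(p)|$. The continuum $K_\kappa$ contains $z_\kappa$ and the origin. So the component $L_\kappa$ of $z_\kappa$ in the intersection of $K_\kappa$ with the closed $\rho$--ball about $p$ reaches the boundary of that ball.

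Let $\Lambda$ be the set of the numbers
\[
\sigma-n_0=\tau\big(g_\kappa^{\,n_0-n_1}z\big)-(n_0-n_1),
\]
where $z\in L_\kappa$ and $n_0$ is any collision time of $z$ in the crossing of Step 1. For fixed $n_0$ this is a locally continuous function of $z$. By~\eqref{step} it changes by $O(R^{-30})$ when $n_0$ changes by a bounded amount. Since $L_\kappa$ is connected, so is the $R^{-20}$--neighborhood of $\Lambda$.

The function $m_\kappa$ is periodic and uniformly Lipschitz there, and $R^{-20}=o(|\nu|)$. By~\eqref{avoid}, $m_\kappa/\nu$ omits $\Gamma$ on this neighborhood. Lemma~\ref{wind} shows that $n_0$ varies by a bounded amount on $L_\kappa$. Since $z_\kappa\to p$, we obtain $\kappa n_0\to s^+$ uniformly on $L_\kappa$.

The same argument applies in backward time, where $h^+\to h_a$ and $h^-$ accumulates on $\{\re G_a\ge0\}$. It shows that the rescaled time of the collision with $a$ tends to $-s^-$ uniformly on $L_\kappa$.

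\emph{Step 3: conclusion.} Let $L$ be a Hausdorff limit of the sets $L_\kappa$. It is a continuum of diameter at least $\rho$, and $h\ne0$ on it. By Step 2 and Lemma~\ref{flow}, the trajectory of each point of $L$ lies in $P$ between the times $-s^-$ and $s^+$, and at these times it is on $\Sigma_a$ and $\Sigma_b$. By Lemma~\ref{model}(3), $L$ is countable, a contradiction.
\end{proof}

It remains to check that $K_\kappa$ misses both parts of $\partial N$ for small $\kappa$.

\emph{The inequality on $y$ is strict on $K_\kappa$.} Where $|t|\ge R$ this is Lemma~\ref{rigid}. A point with $|t|\le R$ is close to a collision, and for that collision $H^\pm=o(|\nu|)$ by Lemma~\ref{rigid}. By~\eqref{sum} the point satisfies $H=o(|\nu|)+O(|t|^{-29})$. Hence
\[
|y|\le o(1)\,\kappa^{(q+1)/(qk)}\big|(1-\xi^q)^\beta\big|+O(|t|^{-27}).
\]
This is enough, because $|x|^{20q}=|t|^{-20}$ and $|t|\to\infty$ by Lemma~\ref{kick}.

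\emph{No point of $K_\kappa$ has $t\in\partial\Omega$.} Suppose first that $|t|\le\delta/\kappa$. Since $|t|\to\infty$, $t$ lies on a straight side of $\Omega$, and these sides make an angle close to $\pi/6$ with the vertical. By~\eqref{cross} the next or the previous iterate has $t\in\intr\Omega$, which is impossible.

Suppose now that such points exist with $|t|\ge\delta/\kappa$, along a subsequence. By Lemma~\ref{rigid} they accumulate at a point $(\xi,0)$, where $\xi\in\partial D$ is not a pole. Then $|\xi|>1$, so the trajectory $(e^{is}\xi,0)$ leaves $P$ without meeting a pole disk. This contradicts Lemma~\ref{flow}. Hence $N$ is confining. \qed

\section{The Siegel center problem in dimension two}\label{sec:siegel}

\subsection{Notations and Statement of the Problem}

We consider two complete metric spaces of maps.

The space $\mathcal G$ consists of the bounded holomorphic maps $F:B_1\to\C^2$ with $F(0)=0$ and $DF(0)=\diag(\lambda_1,\lambda_2)$, $|\lambda_1|=|\lambda_2|=1$. It carries the uniform distance.

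The space $\mathcal H$ is the torus of the quadratic H\'enon maps
\[
F_\lambda(z_1,z_2)=\big(z_2,\ (\lambda_1+\lambda_2)z_2-\lambda_1\lambda_2z_1+z_2^2\big),\qquad|\lambda_1|=|\lambda_2|=1 .
\]
The eigenvalues of $F_\lambda$ at $0$ are $\lambda_1,\lambda_2$.

A \emph{recurrent continuum} of $F$ is a continuum containing $0$ which $F$ maps homeomorphically onto itself, and whose points are all recurrent in both time directions. A \emph{Siegel domain} is the image of a complete Reinhardt domain by an injective linearizing map. It is a union of recurrent continua, namely the images of closed polydisks. We ask whether such sets keep a definite size when the linearization breaks down.

\subsection{Some known results}

In dimension one they do. By P\'erez-Marco's theorem~\cite{PM97}, an indifferent fixed point has no small confining neighborhood. By Herman's theorem~\cite{Herman}, the Siegel disk of $e^{2\pi i\omega}z+z^2$ has the critical point on its boundary for every Diophantine $\omega$. So its diameter is at least $1/2$, however small its conformal radius may be.

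The only global fact on H\'enon maps that we need is that the points with bounded full orbit form a compact set~\cite{FM}.

\subsection{A new result: generic germs and H\'enon maps}

\begin{theorem}\label{main}
Let $\mathcal X$ be $\mathcal G$ or $\mathcal H$, and let $0<r<1$. The maps that have a confining neighborhood contained in $B_r$ form an open and dense subset $\mathcal X_r$ of $\mathcal X$. Every $F\in\mathcal X_r$ has an isolating neighborhood contained in $B_r$, and all its recurrent continua and Siegel domains lie in $B_r$.
\end{theorem}

The non--resonant maps form a dense $G_\delta$ set. Intersecting it with the sets $\mathcal X_{1/n}$, $n\ge2$, we obtain the following.

\begin{corollary}\label{cor}
Each of $\mathcal G$ and $\mathcal H$ contains a dense $G_\delta$ set of non--resonant maps $F$ with these properties.
\begin{enumerate}
\item The origin has a basis of confining neighborhoods and a basis of isolating neighborhoods.
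\item The only recurrent continuum is $\{0\}$.
\item The diameter of any Siegel domain of $F'$ tends to $0$ as $F'\to F$.
\end{enumerate}
\end{corollary}

\begin{remark}
A product of confining neighborhoods is confining for the product map, and likewise for isolating neighborhoods. Taking products of these maps and of a hyperbolic linear map, we get polynomial automorphisms of $\C^n$ satisfying (1) and (2). This works for every $n\ge2$ and every positive even number of neutral eigenvalues up to $n$. We do not treat an odd number of neutral eigenvalues.
\end{remark}

\subsubsection{Some preliminaries}

\begin{lemma}\label{top}
If $N$ is confining for $F$, it is confining for all maps that fix $0$ and are uniformly close to $F$ on $N$. Moreover $N$ contains an isolating neighborhood $N'$, and $N'$ contains every recurrent continuum of $F$.
\end{lemma}

\begin{proof}
If $F_j\to F$, every Hausdorff limit of $K(F_j,N)$ is contained in $K(F,N)$. This gives the first assertion.

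In a compact metric space a component is the intersection of the open and closed sets containing it. So some open and closed subset $S$ of $\Inv(F,N)$ contains $0$ and misses $\partial N$. Let $N'\subset N$ be a compact neighborhood of $S$ that meets $\Inv(F,N)$ only in $S$. Then $\Inv(F,N')\subset S\subset\intr N'$.

The last assertion is Birkhoff's argument. Let $C\not\subset N'$ be a recurrent continuum. For every $n$, the set $\{z\in C:z,Fz,\dots,F^{2n}z\in N'\}$ is closed, non--empty and different from $C$. It therefore has a boundary point in $C$, and one of the listed iterates of that point lies on $\partial N'$. This iterate stays in $N'$ for $n$ steps in one time direction.

In the limit we get a point of $C\cap\partial N'$ with a half--orbit in $N'$. That half--orbit accumulates only on $\Inv(F,N')\subset\intr N'$, so the point is not recurrent.
\end{proof}

We shall use the Poincar\'e--Dulac reduction with parameters. Consider a holomorphic family of germs with diagonal linear parts, equal to $A$ at the base parameter. For every $M$ there is a polynomial change of coordinates, tangent to the identity and holomorphic in the parameter, after which all the $M$--jets commute with $A$.

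Let $k\ge4$, $q_0\ge2$ and $Q=kq_0$. Suppose that $F$ has eigenvalues $(\zeta^k,\zeta)$, where $\zeta$ is a root of unity of order $Q$. Embed $F$ in a holomorphic family $F_\kappa$ with eigenvalues $(\zeta^ke^{i\kappa/Q},\zeta e^{i\kappa/(kQ)})$, lying in $\mathcal X$ for real $\kappa$. Reduce this family to order $M$ and put $g_\kappa=F_\kappa^Q$.

The $M$--jet of $g_\kappa$ commutes with $(x,y)\mapsto(x,e^{2\pi i/k}y)$, which is a power of $DF(0)$. Therefore
\begin{equation}\label{nf}
g_\kappa(x,y)=\begin{pmatrix}f_\kappa(x)+cy^k+y^kO(|x|+|y|+|\kappa|)+O(x^{M-k})\\ \ell_\kappa(x)y+O(y^{k+1})+O(x^{M-k})\end{pmatrix}.
\end{equation}
Here $c$ is a non--zero multiple of the coefficient of $y^k$ in the first component of the reduced $F$.

\begin{lemma}\label{reduce}
Assume that $c\ne0$ and that, after rescaling $x$,
\[
f_0(x)=x+x^{q+1}/q+\dots,\qquad\ell_0(x)=1-\beta x^q+\dots,
\]
where $q\ge2$, $1/2\le\re\beta\le2$ and $M\ge32q+k$. Then $g_\kappa$ has the form~\eqref{family}. If moreover all its separatrices split, then $F$ lies in the closure of $\mathcal X_r$ for every $r$.
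\end{lemma}

\begin{proof}
The $M$--jets of the invertible germs $(f(x),\ell(x)y)$ form a complex Lie group. The jet of $(f_0,\ell_0y)$ is unipotent, so it is the exponential of a nilpotent element. At such an element the exponential map is a local biholomorphism. This gives a polynomial field $V_\kappa$, holomorphic in $\kappa$, and it has the required expansion.

The second assertion follows from Theorem~\ref{local}, since $\Inv(F_\kappa,N)\subset\Inv(g_\kappa,N)$.
\end{proof}

By Lemma~\ref{top}, only the density in Theorem~\ref{main} is left. We show that the hypotheses of Lemma~\ref{reduce} hold on a dense set. We use the fact that the primitive $n$--th roots of unity become dense in the circle as $n\to\infty$.

\subsubsection{Proof of Theorem~\ref{main} for H\'enon maps}

For fixed $k$, the pairs $(\zeta^k,\zeta)$ above are dense in the curve $\lambda_1=\lambda_2^k$, and the union of these curves is dense in the torus. We check the hypotheses at every such pair.

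\emph{The coefficient $c$ is not zero.} If $c=0$, the $y$--axis of the reduced coordinates is a curve $\Phi(s)$ with $F\circ\Phi(s)=\Phi(\zeta s)+O(s^{k+1})$. After rescaling $s$, its $z_2$--component is a series $\varphi=s+\sum_{n\ge2}\varphi_ns^n$ with
\[
\varphi(\zeta s)-(\zeta+\zeta^k)\varphi(s)+\zeta^{k+1}\varphi(s/\zeta)=\varphi(s)^2+O(s^{k+1}).
\]
This means that
\[
\delta_n\varphi_n=\sum_{i+j=n}\varphi_i\varphi_j\quad(2\le n\le k),\qquad\delta_n=\zeta^{-n}(\zeta^n-\zeta)(\zeta^n-\zeta^k).
\]
Since $\delta_k=0$, expanding the last equation in trees as in~\cite{Carletti} gives
\begin{equation}\label{trees}
\sum_\vartheta\prod_v\delta_{n(v)}^{-1}=0 .
\end{equation}
Here $\vartheta$ runs over the planar binary trees with $k$ leaves, and $v$ over the $k-2$ internal nodes other than the root. The integer $n(v)$ is the number of leaves descending from $v$.

The left side of~\eqref{trees} is a rational function of $\zeta$ with rational coefficients. By Galois conjugation it also vanishes at $\zeta=e^{2\pi i/Q}$. For this root and $1<n<k$,
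\[
\delta_n=4e^{\pi i(k+1)/Q}\sin\frac{\pi(n-1)}Q\,\sin\frac{\pi(k-n)}Q ,
\]
and both sines are positive. All the terms of~\eqref{trees} thus have the same argument, a contradiction.

\emph{The integer $q$ and the exponent $\beta$.} The fixed points of $F^Q$ form a compact analytic set, so they are isolated. Hence the components of $g_0-\mathrm{id}$ generate an ideal containing a power $\mathfrak m^{M_0}$ of the maximal ideal. The integer $M_0$ does not depend on the coordinates.

Take $M\ge32M_0+k$ and restrict~\eqref{nf} to $y=0$. We see that $f_0(x)-x$ vanishes to a finite order $q+1\le M_0$. Since $f_0$ commutes with $x\mapsto\zeta^kx$ to this order, $q$ is a positive multiple of $q_0$. Rescale $x$ so that the leading coefficient is $1/q$.

The Jacobian of $F^Q$ is $1$. In the reduced coordinates $\det Dg_0$ is therefore of the form $j/j\circ g_0$, where $j$ is a unit. On $y=0$ this gives $f_0'\ell_0=1+O(x^{q+1})$. So $\ell_0=1-\beta x^q+\dots$ with $\beta=1+1/q$.

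\emph{The separatrices split.} We follow Ushiki~\cite{Ushiki}. Since $g_0$ is an automorphism, the equation $g_0\psi_\pm^0(\tau)=\psi_\pm^0(\tau+1)$ extends $\psi_\pm^0$ to entire maps $\C\to\C^2$. They are injective immersions, because they are so in the far part of $S^\pm$.

Suppose that they do not split. Then they lift to injective holomorphic maps of $\C$ into the same connected component $\Sigma$ of the Riemann surface of germs of smooth curves in $\C^2$. This component is not compact, since it maps non--trivially to $\C^2$. By uniformization $\Sigma\cong\C$, and both lifts are onto.

So the orbit of every point of $\psi_-^0(\C)$ tends to $0$ in both time directions. The entire map $\psi^0_-$ is then bounded, hence constant, which is absurd. \qed

\subsubsection{Proof of Theorem~\ref{main} for germs}

Now the Jacobian is not constant, and we must first arrange the value of $\beta$.

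Suppose that $F$ has eigenvalues $(\lambda,\mu)$, where $\lambda$ has order $q\ge2$ and $\mu^q\ne1$. Then $F$ has a unique formal invariant curve tangent to the $x$--axis. On this curve $F^q$ is $x+A_1x^{q+1}+\dots$, and its normal derivative is $\mu^q(1+A_2x^q+\dots)$. For fixed $\lambda$, the numbers $A_1,A_2$ depend continuously on a finite jet of $F$. When $A_1\ne0$ put
\[
\beta(F)=-A_2/(qA_1).
\]
In the situation of~\eqref{nf}, this is the exponent $\beta$ of Lemma~\ref{reduce}. Starting from any $F\in\mathcal G$, we make three small perturbations.

\emph{Step 1: the exponent.} Move the eigenvalues to $(\lambda,\lambda^j)$, where $\lambda$ has order $q=jl-1$ and $j,l\ge2$. Such pairs are dense in the torus. Let the second eigenvalue $\mu$ vary near $\lambda^j$, and reduce this family to a high order.

Give $x$ and $y$ the weights $1$ and $j$. The resonant monomials have weight congruent to $1$ modulo $q$ in the first component, and to $j$ in the second. Thus
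\[
F=L\circ(x+P_1+\dots,\ y+P_2+\dots),\qquad L(x,y)=(\lambda x,\ \mu y+\alpha x^j).
\]
Here $P_1$ and $P_2$ are weighted homogeneous, of weights $jl$ and $j(l+1)-1$, and the dots have higher weight. In particular $P_1=\alpha'y^l+\dots$, and $P_2$ has degree at most $l$ in $y$. Adding to $F$ small multiples of the monomials $(0,x^j)$ and $(y^l,0)$, we ensure that $\alpha\alpha'\ne0$ at $\mu=\lambda^j$.

For $\mu\ne\lambda^j$ put $s=\alpha/(\lambda^j-\mu)$. The coordinate $y-sx^j$ makes $L$ linear, and it replaces $P_2$ by $P_2-jsx^{j-1}P_1$. The invariant curve is $y=sx^j+O(x^{q+j})$. Hence
\[
A_1=qP_1(1,s),\qquad A_2=q\,(\partial_yP_2-js\,\partial_yP_1)(1,s).
\]
As $\mu\to\lambda^j$ we have $s\to\infty$, so $A_1\sim q\alpha's^l$ and $A_2\sim-qjl\,\alpha's^l$. Therefore $\beta(F)\to1+1/q$. We fix $\mu\ne\lambda^j$ on the unit circle, so close to $\lambda^j$ that $A_1\ne0$ and $1/2<\re\beta<2$. For fixed $\lambda$ these conditions are open.

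\emph{Step 2: the resonance.} Take a large prime $k$ not dividing $q$, and replace $\mu$ by a nearby $\zeta$ with $\zeta^k=\lambda$. Since $\zeta^q\ne1$, the order of $\zeta$ is $kq$. Adding a small multiple of $(y^k,0)$ gives $c\ne0$. Fix $M\ge32q+k$.

\emph{Step 3: the splitting.} This is Melnikov's argument. Let $F_\varepsilon=(\mathrm{id}+\varepsilon\Phi)\circ F$, where $\Phi$ is a polynomial map vanishing to high order at $0$. This changes neither the $M$--jet nor the coordinates $(\tau,H)$. The separatrices depend holomorphically on small $\varepsilon$. Splitting persists under such perturbations, so we may treat one branch at a time.

Suppose that the two separatrices of $F$ coincide for some branch. Let $z_0$ be a point on them and put $z_n=F^nz_0$. The points $z_n$ are distinct and $z_n=O(|n|^{-1/q})$. By~\eqref{sum}, $DF^{-n}(z_n)$ grows at most polynomially in $|n|$. So we can differentiate in $\varepsilon$ the limits that define $\psi_\pm^0$. If the separatrices coincide for all small $\varepsilon$, we find that
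\[
\sum_{n\in\Z}DF^{-n}(z_n)\,\Phi(z_n)
\]
is tangent to them at $z_0$.

Choose a transverse vector $e$ and a linear form $\varphi$ with $\varphi(z_0)=1$. Choose a polynomial $\pi$ with $\pi(z_0)=1$ that vanishes at the finitely many other points $z_n$ where $|\varphi|\ge1/2$. For $\Phi=\varphi^m\pi\,e$ the sum tends to $e$ as $m\to\infty$. So for large $m$ the separatrices of $F_\varepsilon$ split for arbitrarily small $\varepsilon$. Lemma~\ref{reduce} now applies. \qed

\section{Vector fields}\label{sec:vf}

Theorem~\ref{local} depends on the splitting, which is absent for the time--one map of a flow. In fact its conclusion is false for flows, in every dimension.

\begin{proposition}\label{vf}
Let $X$ be a vector field, holomorphic near a compact neighborhood $N$ of $0\in\C^n$. Assume that $X(0)=0$ and that $DX(0)$ has a non--zero purely imaginary eigenvalue $\omega$. Then $N$ contains a continuum that is invariant under the real flow and joins $0$ to $\partial N$.
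\end{proposition}

\begin{proof}
Otherwise, as in Lemma~\ref{top}, the origin has an isolating neighborhood $N'$ for the real flow. It remains isolating for nearby fields. Perturb the linear part, keeping $\omega$, so that no other eigenvalue is a real multiple of $\omega$. By the theorem of Briot and Bouquet the new field has an invariant holomorphic curve tangent to the eigenvector of $\omega$. This curve carries arbitrarily small non--constant periodic orbits.

Let $S\subset\intr N'$ be the maximal invariant set of the new real flow in $N'$. The flow for a small complex time commutes with the real flow, so it maps $S$ into $S$. The complex orbit of any point of $S$ is therefore entire and bounded, hence constant. This contradicts the existence of the periodic orbits.
\end{proof}

\appendix

\section{A difference equation}

\begin{lemma}\label{diffeq}
Let $f$ be holomorphic near a rectangle $|\re\tau|\le A$, $\eta\le\im\tau\le\eta'$, where $2\le A\le10$ and $\eta\ge1$. Then $\phi(\tau+1)-\phi(\tau)=f(\tau)$ has a holomorphic solution inside the rectangle, with the following bounds for $\eta+1\le\im\tau\le\eta'-1$.
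\begin{enumerate}
\item $|\phi|\le C(\eta'-\eta)\sup|f|$.
\item If $|f|\le|\tau|^{-20}$, then $|\phi|\le C|\tau|^{-19}$.
\end{enumerate}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
For $0<\re\tau<1$ put
\[
\phi(\tau)=\int_{i\eta}^{i\eta'}\frac{f(s)\,ds}{e^{2\pi i(s-\tau)}-1}.
\]
Continue $\phi$ across the imaginary axis by deforming the path. The residue at $s=\tau$ gives the equation, which then extends $\phi$ to the whole rectangle.

For $0\le\re\tau\le1$, a local deformation keeps the path at a distance at least $1/4$ from $\tau+\Z$. The kernel is then bounded, and it is $O(e^{-2\pi\im(\tau-s)})$ when $\im s<\im\tau$. This gives both bounds, and the equation extends them to the other values of $\re\tau$.
\end{proof}

\section{Proof of Lemma~\ref{wind}}\label{appB}

Write $m_\kappa(\tau)=M_\kappa(u)$ with $u=e^{2\pi i\tau}$. Then $M_\kappa(0)=0$ and $M_\kappa\to M_0=c_ju^j+\dots$, with $c_j\ne0$. Let $\Gamma$ have $l$ straight pieces. The directions of the pieces of $\nu\Gamma$ converge, and we choose $\theta$ so that $c_je^{ij\theta}$ is parallel to none of the limits.

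There is $\rho_0>0$ such that two properties hold for small $\kappa$. First, $M_\kappa$ is holomorphic and non--constant near $|u|\le\rho_0$. Second, the $j$--th derivative of $\rho\mapsto M_\kappa(\rho e^{i\theta})$ is parallel to no piece of $\nu\Gamma$ for $0\le\rho\le\rho_0$. By Rolle's theorem, the radius of argument $\theta$ contains at most $jl$ points of $M_\kappa^{-1}(\nu\Gamma)$.

Lift the path $\nu\Gamma$ by $M_\kappa$, starting from $u=0$ and making an arbitrary choice at critical points. The lift never returns to $0$, because $\Gamma$ is simple. It reaches the circle $|u|=\rho_0$, because $\Gamma$ is unbounded, and we stop it there.

In the variable $\tau$ we obtain a path from $i\infty$ to the line $\im\tau=\eta_1$, where $e^{-2\pi\eta_1}=\rho_0$. It meets the lines $\re\tau\in\theta/2\pi+\Z$ at most $jl$ times. So it lies in a vertical strip of width $jl+1$. This path and its integer translates are mapped into $\Gamma$ by $m_\kappa/\nu$, and each of them separates the half--plane $\im\tau>\eta_1$. On a connected set that avoids them all, $\re\tau$ varies by at most $jl+3$. \qed

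\end{document}
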